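\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newtheorem{innerhighlight}{}
\newenvironment{highlight}[1]
  {\renewcommand\theinnerhighlight{#1}\innerhighlight}
  {\endinnerhighlight}

\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\SRT}{\mathsf{SRT}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\STS}{\mathsf{STS}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\SFS}{\mathsf{SFS}}
\newcommand{\scred}{\leq_{\mathrm{sc}}}
\newcommand{\nscred}{\nleq_{\mathrm{sc}}}
\newcommand{\ured}{\leq_{\mathrm{W}}}
\newcommand{\nured}{\nleq_{\mathrm{W}}}
\newcommand{\U}{\mathcal{U}}

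\begin{document}

\title[Free sets and iterated thin set theorems]{The free set theorem and iterated applications of the thin set theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cholak, Giusto, Hirst, and Jockusch left open whether the thin set theorem implies the free set theorem. We give a negative answer to the uniform version of this question for pairs: for no $m$ is $\FS^2$ Weihrauch reducible to $m$ successive applications of $\TS^2$, even if each thin set comes with a color that it omits. This follows from a purely combinatorial separation. There is a function $f : \omega \to \omega$ such that, whenever $m$ stable colorings of pairs are presented one after another, each depending arbitrarily on $f$ and on the earlier answers, they can be answered by thin sets whose join computes no infinite free set for $f$. The proof combines tree labeling with a counting argument over a finite family of forcing extensions. We do not settle the original question over $\RCA_0$.
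\end{abstract}

\maketitle

\section{Introduction}

This paper compares two weakenings of Ramsey's theorem introduced into reverse mathematics by Friedman \cite{Friedman}. We write $[X]^n$ for the set of $n$-element subsets of $X$, identified with increasing tuples. Let $2 \leq k \leq \omega$. A set $G$ \emph{omits} the color $a<k$ for a coloring $c : [\omega]^n \to k$ if $c$ does not take the value $a$ on $[G]^n$, and $G$ is \emph{thin} for $c$ if it omits some color. A set $H$ is \emph{free} for $h : [\omega]^n \to \omega$ if, for all $\vec{x} \in [H]^n$, the number $h(\vec{x})$ belongs to $H$ only when it belongs to $\vec{x}$.

\begin{highlight}{Thin set theorem for $n$-tuples and $k$-colorings ($\TS^n_k$)}
For every $c : [\omega]^n \to k$, there are a color $a<k$ and an infinite set $G$ omitting $a$.
\end{highlight}

\begin{highlight}{Free set theorem for $n$-tuples ($\FS^n$)}
Every $h : [\omega]^n \to \omega$ has an infinite free set.
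\end{highlight}

\noindent We abbreviate $\TS^n_\omega$ by $\TS^n$. A coloring $c$ of pairs is \emph{stable} if $\lim_y c(x,y)$ exists for each $x$, and $\STS^2_k$ and $\SFS^2$ denote the restrictions of $\TS^2_k$ and $\FS^2$ to stable colorings.

Cholak, Giusto, Hirst, and Jockusch \cite{CGHJ} proved that $\FS^n$ implies $\TS^n$ over $\RCA_0$, and left the converse open. The two principles have since proved hard to tell apart. Both admit strong cone avoidance (Wang \cite{Wang}), both preserve any given finite number of hyperimmunities (Patey \cite{Patey}), and neither implies the Erd\H{o}s--Moser theorem (Liu and Patey \cite{LP}). See Cholak and Patey \cite{CP} for the role of the number of colors, and Carlucci and Gjetaj \cite{CG} for recent work and further references.

\subsection{Iterated reductions}

We regard these principles as problems, with instances and solutions. A solution to an instance of $\TS^n_k$ will be a \emph{pair} $(a,G)$, where $G$ is infinite and omits $a$. Supplying the color makes the problem more useful in reductions, and so makes our negative results stronger.

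A proof of one principle from another may use the latter several times, each time on an instance built from the earlier solutions. The following reducibilities allow for this. They are bounded forms of the reduction games of Hirschfeldt and Jockusch \cite{HJ}, and the first is reducibility to an $m$-fold compositional product \cite{BP}.

\begin{definition}\label{def:reds}
Let $\mathsf{P}$ and $\mathsf{Q}$ be problems, and let $m \geq 1$.
\begin{enumerate}
\item We write $\mathsf{P} \ured \mathsf{Q}^{[m]}$ if there are Turing functionals $\Phi_1,\ldots,\Phi_m,\Delta$ with the following property. Let $X$ be an instance of $\mathsf{P}$. Call $Y_1,\ldots,Y_i$ a \emph{play for $X$} if, for each $j \leq i$, $Y_j$ solves the $\mathsf{Q}$-instance $\Phi_j(X \oplus Y_1 \oplus \cdots \oplus Y_{j-1})$. Then $\Phi_{i+1}(X \oplus Y_1 \oplus \cdots \oplus Y_i)$ is an instance of $\mathsf{Q}$ for every play of length $i<m$, and $\Delta(X \oplus Y_1 \oplus \cdots \oplus Y_m)$ solves $X$ for every play of length $m$.
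\item We write $\mathsf{P} \scred \mathsf{Q}^{[m]}$ if the same holds with two changes. Each functional may be chosen depending on its oracle, and the final solution must be computed from $Y_1 \oplus \cdots \oplus Y_m$ alone.
\end{enumerate}
\end{definition}

\noindent For $m=1$ these are Weihrauch reducibility and strong computable reducibility. Bounding the number of applications is natural here. Dzhafarov, Hirschfeldt, and Reitzes \cite{DHR} showed that every implication over $\RCA_0$ between such problems yields a reduction with a bounded number of applications, although in general a non-uniform one that consults the original instance.

\subsection{Free sets for singletons}

An instance of $\FS^1$ is a function $f : \omega \to \omega$, and $H$ is free for it if there are no distinct $x,y \in H$ with $f(y)=x$. Suppose that $f(y) \leq y$ for all $y$. Color each $y$ by the parity of the number of iterations of $f$ needed to reach a fixed point from $y$. Every homogeneous set for this coloring is free, so a single application of $\RT^1_2$ solves $f$.

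A thin set gives something different. Partition $\omega$ into infinite columns $C_0,C_1,\ldots$, and color $y$ by the column containing $f(y)$. A set $G$ omitting $a$ satisfies $f(G) \cap C_a = \emptyset$, so $G \cap C_a$ is free. But $G$ need not meet $C_a$. One can try to correct this with a second application, now splitting $G$ itself into columns, and so on. Our results say that no bounded process of this kind succeeds. The difficulty in proving this is that the later colorings see the earlier solutions in full.

\subsection{Main theorems}

Dzhafarov, Patey, Solomon, and Westrick \cite{DPSW} proved that $\RT^1_k \nscred \SRT^2_\ell$ for $k>\ell$, by finding an instance of $\RT^1_k$ that defeats all stable colorings, however complicated. Our first theorem is a separation of the same combinatorial kind, against any fixed number of successive applications.

\begin{theorem}\label{thm:main}
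There is a function $f : \omega \to \omega$, with $f(y) \leq y$ for all $y$, such that for every $m \geq 1$ there is a $k<\omega$ with the following property. Suppose a stable coloring $d_{Y_1,\ldots,Y_i} : [\omega]^2 \to k$ is assigned, in an arbitrary way, to each sequence $Y_1,\ldots,Y_i$ of length $i<m$. Then there are $Y_1,\ldots,Y_m$ such that
\begin{enumerate}
\item for each $i<m$, $Y_{i+1}$ is a solution to the $\STS^2_k$-instance $d_{Y_1,\ldots,Y_i}$;
\item no infinite free set for $f$ is computable from, or even hyperarithmetic in, $Y_1 \oplus \cdots \oplus Y_m$.
\end{enumerate}
\end{theorem}

\noindent A solution to the truncation $\min(c,k-1)$ of a coloring $c : [\omega]^2 \to \omega$ is also a solution to $c$. So results for finite $k$ carry over to infinitely many colors.

\begin{corollary}
For all $m \geq 1$, $\FS^1 \nscred (\STS^2_\omega)^{[m]}$.
\end{corollary}

\noindent In our second theorem the colorings need not be stable, and the final computation has access to the original instance.

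\begin{theorem}\label{thm:uniform}
For every $m \geq 1$ there is a $k<\omega$ such that $\SFS^2 \nured (\TS^2_k)^{[m]}$.
\end{theorem}

\begin{corollary}
For all $m \geq 1$, $\FS^2 \nured (\TS^2)^{[m]}$.
\end{corollary}

\noindent By contrast, $\TS^2 \ured \FS^2$: if $H$ is infinite and free for $c$, and $a=\min H$, then $H \setminus \{a\}$ omits $a$. Thus $\FS^2$ is strictly stronger than $\TS^2$ under uniform reductions with any bounded number of applications.

These theorems fall short of showing that $\TS^2$ does not imply $\FS^2$ over $\RCA_0$. They do not exclude a reduction that is non-uniform and also consults the original instance. We also do not know whether $k$ can be chosen independently of $m$, or whether the theorems hold with thin sets for larger exponents.

The proofs use Mathias forcing over countable models together with the tree labeling method, which is due to Dzhafarov \cite{Dzhafarov} and was developed in \cite{DPSW}. As in Wang's work \cite{Wang}, we build one candidate solution for each of several colors. The new step is to keep all the candidates through all $m$ rounds. This produces a finite family of models, and we isolate a property of the whole family that survives each round with a controlled loss. A counting argument then finds one model in the family that contains no free set.

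In Section \ref{sec:setup} we define this property and derive both theorems from a preservation lemma, Lemma \ref{lem:key}. That lemma is proved in Section \ref{sec:proof}. For finite $F$ and any set $I$, we write $I/F$ for $\{z \in I : z > \max F\}$, with $I/\emptyset=I$.

\section{Forcing notions and outline of proof}\label{sec:setup}

By a \emph{ground} we mean a countable transitive model of $\ZFC$. As usual, a sufficiently large finite fragment of $\ZFC$ would do. Fix a ground $M$. Let $\mathbb{C}$ be the set of strings $p \in \omega^{<\omega}$ with $p(y) \leq y$ for all $y<|p|$, ordered by extension. For the rest of the paper, $f$ is a fixed generic for $\mathbb{C}$ over $M$, and ``free'' means free for $f$ unless we say otherwise.

An \emph{$r$-row} is a sequence $\tau = \seq{\tau(n) : n \in \omega}$ of $r$-tuples of numbers such that $\tau(n)(i) \geq n$ for all $n$ and all $i<r$.

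\begin{definition}\label{def:steer}
Let $P$ be a finite non-empty set, and let $\seq{M_\nu : \nu \in P}$ be a family of grounds. The family is \emph{$(r,\varepsilon)$-steerable} if the following holds. For all $r$-rows $\tau_\nu \in M_\nu$ ($\nu \in P$), and every function $v$ from the subsets of $P \times r$ to $\omega$, there are
\begin{itemize}
\item a set $L \subseteq P$ with $|P \setminus L| \leq \varepsilon |P|$, and a number $n_\nu$ for each $\nu \in L$,
\item a partition $\mathcal{S}$ of $P \times r$, and a number $y_S$ for each $S \in \mathcal{S}$,
\end{itemize}
such that whenever $(\nu,i) \in S \in \mathcal{S}$ and $\nu \in L$, we have
\[
\tau_\nu(n_\nu)(i) = y_S \quad\text{and}\quad f(y_S) = v(S).
\]
\end{definition}

\noindent Informally, we can select a tuple from most of the rows and prescribe the values of $f$ on its entries. We may be forced to use the same number for several entries. The function $v$ specifies in advance which value we want for each possible class of coinciding entries.

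\begin{lemma}\label{lem:base}
For every $r$, the family whose only member is $M$ is $(r,0)$-steerable.
\end{lemma}

\begin{proof}
Identify $P \times r$ with $r$, and fix an $r$-row $\tau \in M$ and a function $v$. Given $p \in \mathbb{C}$, choose $n$ larger than $|p|$ and all values of $v$. Partition $r$ according to equality of the entries of $\tau(n)$, and let $y_S$ be the entry shared by the class $S$. The numbers $y_S$ are distinct and at least $n$. Hence some $q \in \mathbb{C}$ extending $p$ has $q(y_S)=v(S)$ for every class $S$. The conditions $q$ of this kind form a dense set in $M$, so $f$ extends one of them.
\end{proof}

The next lemma is the counting argument.

\begin{lemma}\label{lem:count}
If $\seq{M_\nu : \nu \in P}$ is $(1,\varepsilon)$-steerable for some $\varepsilon<1/2$, then some $M_\nu$ contains no infinite free set.
\end{lemma}

\begin{proof}
Suppose each $M_\nu$ contains an infinite free set $H_\nu$. For $x \in \omega$, let $O(x) = \{\nu \in P : x \in H_\nu\}$. For each $S \subseteq P$, let $v(S)$ be a number $x$ for which $|S \cap O(x)|$ is as large as possible. Let $\tau_\nu$ list, in increasing order, the elements of $H_\nu$ that exceed all values of $v$. Identifying $P \times 1$ with $P$, take $L$, $\mathcal{S}$, and the numbers $y_S$ from Definition \ref{def:steer}.

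Fix $S \in \mathcal{S}$. For each $\nu \in S \cap L$ we have $y_S \in H_\nu$. So by the choice of $v(S)$,
\[
|S \cap L| \leq |S \cap O(y_S)| \leq |S \cap O(v(S))|.
\]
For such $\nu$ we also have $f(y_S)=v(S)<y_S$, and so $v(S) \notin H_\nu$ because $H_\nu$ is free. Thus $S \cap O(v(S)) \subseteq S \setminus L$, and it follows that $|S \cap L| \leq |S \setminus L|$. Summing over $S \in \mathcal{S}$ gives $|L| \leq |P \setminus L|$, which contradicts $\varepsilon<1/2$.
\end{proof}

A \emph{Mathias condition} over a ground $M_\nu$ is a pair $(E,I)$, where $E$ is finite, $I \in M_\nu$ is infinite, and $E<I$. We call $E$ the \emph{stem} and $I$ the \emph{reservoir}. A condition $(E',I')$ extends $(E,I)$ if $E \subseteq E' \subseteq E \cup I$ and $I' \subseteq I$. If $G$ is Mathias generic over $M_\nu$, then $G$ is infinite and $M_\nu[G]$ is a ground.

The following lemma, proved in Section \ref{sec:proof}, handles one round. The colorings in it are not assumed to belong to the grounds.

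\begin{lemma}\label{lem:key}
Let $N,r \geq 1$, and let $\seq{M_\nu : \nu \in P}$ be $(Nr,\varepsilon)$-steerable. For each $\nu \in P$, let $I_\nu \in M_\nu$ be an infinite set, $d_\nu : [\omega]^2 \to k$ a stable coloring, and $B_\nu \subseteq k$ a set of $N+1$ colors. Then there are sets $A_\nu \subseteq B_\nu$ of size $N$, and sets $G_{\nu,a} \subseteq I_\nu$ for $a \in A_\nu$, such that
\begin{enumerate}
\item $G_{\nu,a}$ is Mathias generic over $M_\nu$, and omits $a$ for $d_\nu$;
\item the family $\seq{M_\nu[G_{\nu,a}] : \nu \in P,\ a \in A_\nu}$ is $\bigl(r,\ r(\varepsilon+1/N)\bigr)$-steerable.
\end{enumerate}
\end{lemma}

We now fix the parameters for $m$ rounds, working backward from the last round. Let $r_m=1$ and $\varepsilon_m=1/3$, and for $i=m,\ldots,1$ let
\[
N_i = \lceil 2r_i/\varepsilon_i \rceil, \qquad r_{i-1} = N_i r_i, \qquad \varepsilon_{i-1} = \varepsilon_i/(2r_i).
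\]
Let $k = 3+\max_i N_i$. Since $r_i(\varepsilon_{i-1}+1/N_i) \leq \varepsilon_i$, Lemma \ref{lem:key} with $N=N_i$ and $r=r_i$ turns an $(r_{i-1},\varepsilon_{i-1})$-steerable family into an $(r_i,\varepsilon_i)$-steerable one.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each $i \leq m$, we define an $(r_i,\varepsilon_i)$-steerable family $\seq{M_\nu : \nu \in P_i}$. We attach to each $\nu \in P_i$ a sequence $Y_1,\ldots,Y_i \in M_\nu$ of successive solutions to the assigned colorings.

For $i=0$, use the family of Lemma \ref{lem:base} and the empty sequence. Given the family for $i-1$, let $d_\nu$ be the coloring assigned to the sequence attached to $\nu$. Apply Lemma \ref{lem:key} with $I_\nu=\omega$ and any set $B_\nu$ of $N_i+1$ colors. Let $P_i$ consist of the pairs $(\nu,a)$ with $a \in A_\nu$. The ground at $(\nu,a)$ is $M_\nu[G_{\nu,a}]$, and its sequence is that of $\nu$ followed by $(a,G_{\nu,a})$.

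By Lemma \ref{lem:count}, there is a $\nu \in P_m$ such that $M_\nu$ contains no infinite free set. Every set hyperarithmetic in a member of $M_\nu$ belongs to $M_\nu$, so the sequence attached to $\nu$ is as required.
\end{proof}

For Theorem \ref{thm:uniform}, we run the same construction against a trivial instance of $\SFS^2$. We arrange that the resulting plays are limits of plays for instances that switch to $f$ at a late stage.

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Suppose that $\Phi_1,\ldots,\Phi_m,\Delta$ witness $\SFS^2 \ured (\TS^2_k)^{[m]}$. For $y<t$ and $s \in \omega$, define
\[
h(y,t)=y, \qquad\qquad
h^s(y,t) = \begin{cases} y & \text{if } t<s,\\ f(y) & \text{if } t \geq s.\end{cases}
\]
These are all stable, and $h$ is computable. An infinite set $H$ that is free for $h^s$ is free for $f$. Indeed, if $x,y \in H$ are distinct and $f(y)=x$, then $h^s(y,t)=x \notin \{y,t\}$ for all sufficiently large $t \in H$.

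Fix a non-principal ultrafilter $\U$ on $\omega$. We say that something holds for \emph{most} $s$ if it holds on a set in $\U$. We write $X^s \to X$ if each bit of $X^s$ agrees with that of $X$ for most $s$. Thus $h^s \to h$. If $X^s \to X$, then any convergent computation with oracle $X$ gives the same result with oracle $X^s$ for most $s$.

For each $i \leq m$, we define an $(r_i,\varepsilon_i)$-steerable family $\seq{M_\nu : \nu \in P_i}$. We attach to each $\nu \in P_i$ a play $Y_1,\ldots,Y_i \in M_\nu$ for $h$, and for each $s$ a play $Y^s_1,\ldots,Y^s_i$ for $h^s$, in such a way that $Y^s_j \to Y_j$ for all $j \leq i$. For $i=0$, use Lemma \ref{lem:base}.

Suppose the family for $i-1$ has been defined, and fix $\nu \in P_{i-1}$. Let
\[
g = \Phi_i(h \oplus Y_1 \oplus \cdots \oplus Y_{i-1}), \qquad
g^s = \Phi_i(h^s \oplus Y^s_1 \oplus \cdots \oplus Y^s_{i-1}).
\]
These are $k$-colorings of pairs, $g \in M_\nu$, and $g^s \to g$. By Ramsey's theorem in $M_\nu$, there is an infinite $I_\nu \in M_\nu$ that is homogeneous for $g$, say with color $b$. Taking all limits along $\U$, define
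\[
c^s(x) = \lim_y g^s(x,y), \quad e^s = \lim_x c^s(x), \quad c(x) = \lim_s c^s(x), \quad e = \lim_s e^s.
\]
Let $d_\nu$ be the stable coloring $d_\nu(x,y)=c(x)$, and let $B_\nu$ be a set of $N_i+1$ colors other than $b$ and $e$. Having done this for each $\nu$, apply Lemma \ref{lem:key}, and define $P_i$ and its grounds as in the previous proof.

It remains to attach plays to $(\nu,a) \in P_i$. Write $G=G_{\nu,a}$. Since $G \subseteq I_\nu$ and $a \neq b$, the pair $Y_i=(a,G)$ solves $g$. Since $G$ is infinite and omits $a$ for $d_\nu$, we have $c(x) \neq a$ for all $x \in G$.

Call a finite set $E$ \emph{$s$-good} if $e^s \neq a$, $E$ omits $a$ for $g^s$, and $c^s(x) \neq a$ for all $x \in E$. Every finite initial segment of $G$ is $s$-good for most $s$. Moreover, if $E$ is $s$-good, then so is $E \cup \{z\}$ for most $z$, because most $z$ satisfy $c^s(z)=e^s$ and $g^s(x,z)=c^s(x)$ for all $x \in E$.

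If $e^s \neq a$, let $E^s$ be the longest $s$-good initial segment of $G \cap [0,s]$. By the last remark, we can add numbers larger than $s$ to $E^s$, one at a time, to obtain an infinite set $G^s$ that omits $a$ for $g^s$. Put $Y^s_i=(a,G^s)$. If $e^s=a$, let $Y^s_i$ be any solution to $g^s$. For each $u$, the set $G \cap [0,u]$ is $s$-good for most $s \geq u$, and for these $s$ we have $G^s \cap [0,u] = G \cap [0,u]$. Hence $Y^s_i \to Y_i$, which completes the construction.

By Lemma \ref{lem:count}, choose $\nu \in P_m$ such that $M_\nu$ contains no infinite free set for $f$. The set $H=\Delta(h \oplus Y_1 \oplus \cdots \oplus Y_m)$ is infinite and belongs to $M_\nu$. So it has distinct elements $x,y$ with $f(y)=x$. For most $s$, both $x$ and $y$ belong to $\Delta(h^s \oplus Y^s_1 \oplus \cdots \oplus Y^s_m)$. But this is an infinite free set for $h^s$, and hence for $f$, a contradiction.
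\end{proof}

\section{Proof of Lemma \ref*{lem:key}}\label{sec:proof}

A tuple in a Mathias extension is determined as the elements of the generic are chosen, and different coordinates may be determined at different times. We first use tree labeling to locate these times. We then make the choices at these times jointly for all the generics, using the steerability of the given family.

\subsection{Tree labeling}

Throughout this subsection, we work with Mathias forcing over a single ground $M'$. All reservoirs, families, and names belong to $M'$. We use two standard facts.

The first is \emph{fusion}. Suppose that for each finite $F \subseteq I$ we have a family $\mathcal{D}_F$ of infinite subsets of $I/F$. Suppose also that $\mathcal{D}_F$ is closed under infinite subsets, and contains a subset of each infinite subset of $I/F$. Then there is an infinite $J \subseteq I$ with $J/F \in \mathcal{D}_F$ for all finite $F \subseteq J$. One obtains $J$ by choosing its elements in increasing order, and shrinking the reservoir finitely many times after each choice.

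The second is \emph{Galvin's lemma} (see \cite{GP}). For every family $\mathcal{W}$ of finite sets and every infinite $I$, there is an infinite $J \subseteq I$ such that either no subset of $J$ belongs to $\mathcal{W}$, or every infinite subset of $J$ has an initial segment in $\mathcal{W}$.

The following consequence is due to Mathias \cite{Mathias}. We include the proof for completeness.

\begin{lemma}\label{lem:capture}
Let $(E,I)$ be a condition and $D \in M'$ a dense open set of conditions. There is an infinite $J \subseteq I$ in $M'$ such that every infinite subset of $J$, whether in $M'$ or not, has an initial segment $F$ with $(E \cup F,J/F) \in D$.
\end{lemma}

\begin{proof}
By fusion, find $J_0 \subseteq I$ such that for each finite $F \subseteq J_0$, if $(E \cup F,K) \in D$ for some $K \subseteq J_0/F$, then $(E \cup F,J_0/F) \in D$. Apply Galvin's lemma in $M'$ to $J_0$ and the family $\mathcal{W}$ of all $F \subseteq J_0$ with $(E \cup F,J_0/F) \in D$, obtaining $J$. Since $(E,J)$ has an extension in $D$, some subset of $J$ belongs to $\mathcal{W}$. So in $M'$, the tree of finite subsets of $J$ with no initial segment in $\mathcal{W}$ is well-founded. Well-foundedness is absolute and $D$ is open, so the lemma follows.
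\end{proof}

The next lemma adapts the labelings of \cite{Dzhafarov,DPSW} to tuples.

\begin{lemma}\label{lem:label}
Let $(E,I)$ be a condition and $\dot\tau$ a name for an $r$-row. Let $\dot t$ name the tuple $\dot\tau(\min(\dot G \setminus E))$, where $\dot G$ names the generic. In $M'$ there are an infinite $J \subseteq I$ and labels $\ell_i(F) \in \omega \cup \{\infty\}$, for $i<r$ and finite $F \subseteq J$, with the following properties.
\begin{enumerate}
\item $\ell_i(\emptyset)=\infty$.
\item If $\ell_i(F)=y \in \omega$, then $(E \cup F,J/F)$ forces $\dot t(i)=y$, and $\ell_i(F \cup \{z\})=y$ for all $z \in J/F$.
\item If $\ell_i(F)=\infty$, then either $\ell_i(F \cup \{z\})=\infty$ for all $z \in J/F$, or else $\ell_i(F \cup \{z\})$ is a number for all $z \in J/F$ and tends to infinity with $z$.
\item Every infinite subset of $J$, whether in $M'$ or not, has an initial segment $F$ such that $\ell_i(F)$ is a number for all $i<r$.
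\end{enumerate}
\end{lemma}

\begin{proof}
By fusion, find $J_1 \subseteq I$ such that for each finite $F \subseteq J_1$ and each $i<r$, if some $(E \cup F,K)$ with $K \subseteq J_1/F$ decides the value of $\dot t(i)$, then $(E \cup F,J_1/F)$ decides it. Let $\ell_i(F)$ be this value if it is decided, and $\infty$ otherwise. By a second fusion, find $J_2 \subseteq J_1$ such that for each finite $F \subseteq J_2$ and each $i$, whether $\ell_i(F \cup \{z\})$ is a number does not depend on $z \in J_2/F$. Finally, obtain $J \subseteq J_2$ from Lemma \ref{lem:capture}, applied to $(E,J_2)$ and the set of conditions that decide $\dot t$.

Properties (2) and (4) follow directly from these choices. For (1), note that for each $z \in J_1$, the condition $(E \cup \{z\},J_1/\{z\})$ forces $\dot t(i) = \dot\tau(z)(i) \geq z$. So $(E,J_1)$ does not decide $\dot t(i)$.

For (3), suppose that $\ell_i(F)=\infty$, and that for some $y \in \omega$ the set $K$ of all $z \in J/F$ with $\ell_i(F \cup \{z\})=y$ is infinite. Every extension of $(E \cup F,K)$ with a longer stem extends $(E \cup F \cup \{z\},J_1/\{z\})$ for some $z \in K$, and so forces $\dot t(i)=y$. Such extensions are dense below $(E \cup F,K)$, so this condition forces $\dot t(i)=y$ as well. This contradicts $\ell_i(F)=\infty$. Thus each number occurs only finitely often as $\ell_i(F \cup \{z\})$, and (3) follows from the choice of $J_2$.
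\end{proof}

When $\ell_i(F)=\infty$ and the second alternative of (3) holds, we call $F$ a \emph{pivot for $i$}.

\subsection{Proof of Lemma \ref*{lem:key}}

Let $c_\nu(x)=\lim_y d_\nu(x,y)$. We begin by choosing $A_\nu$. Suppose $I_\nu$ has an infinite subset in $M_\nu$ on which $c_\nu$ is constant, with value in $B_\nu$. Then replace $I_\nu$ by that subset, and let $A_\nu$ be $B_\nu$ without that value. Otherwise, let $A_\nu$ be any $N$ elements of $B_\nu$. In both cases:
\begin{equation}\label{eq:viable}
\text{if $a \in A_\nu$ and $K \subseteq I_\nu$ is infinite and in $M_\nu$, then $c_\nu(z) \neq a$ for some $z \in K$.}
\end{equation}
Let $P' = \{(\nu,a) : \nu \in P,\ a \in A_\nu\}$. We call its elements \emph{sides}. Note that $|P'|=N|P|$.

\begin{highlight}{Construction}
A \emph{state} consists of a stem $E_{\nu,a}$ for each side, and an infinite reservoir $R_\nu \subseteq I_\nu$ in $M_\nu$ for each $\nu \in P$. The sides $(\nu,a)$ with the same $\nu$ thus share a reservoir. We require that $E_{\nu,a}<R_\nu$, and that $d_\nu(x,y) \neq a$ whenever $x \in E_{\nu,a}$, $y \in E_{\nu,a} \cup R_\nu$, and $x<y$. We start with empty stems and $R_\nu=I_\nu$.
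\end{highlight}

We change a state in two ways. We may shrink $R_\nu$ to an infinite subset in $M_\nu$. We may also \emph{give} a number $z \in R_\nu$ to any set of sides $(\nu,a)$ with $a \neq c_\nu(z)$. This means adding $z$ to their stems, and deleting from $R_\nu$ a finite initial segment that includes $z$ and all $y>z$ with $d_\nu(z,y) \neq c_\nu(z)$. Both operations produce a state, and both extend each of the Mathias conditions $(E_{\nu,a},R_\nu)$. By \eqref{eq:viable}, it is always possible to give some number to a specified side.

We meet countably many requirements of the two kinds below, one after another, each by finitely many operations. The set $G_{\nu,a}$ is the union of the stems of the side $(\nu,a)$. It is contained in $I_\nu$, and it omits $a$ for $d_\nu$ by the definition of a state.

\begin{highlight}{Genericity requirements}
Given a side $(\nu,a)$ and a dense open set $D \in M_\nu$, we arrange that $(E_{\nu,a},R_\nu) \in D$.
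\end{highlight}

Shrink $R_\nu$ to the set $J$ provided by Lemma \ref{lem:capture}, and give numbers to $(\nu,a)$ one at a time. By that lemma, after finitely many steps the condition belongs to $D$. These requirements ensure that $G_{\nu,a}$ is Mathias generic over $M_\nu$, which proves part (1).

\begin{highlight}{Steering requirements}
Given a name $\dot\tau_{\nu,a} \in M_\nu$ for an $r$-row for each side, and a function $v'$ from the subsets of $P' \times r$ to $\omega$, we arrange that the conclusion of Definition \ref{def:steer} holds for these rows and $v'$, with error at most $r(\varepsilon+1/N)$.
\end{highlight}

Every $r$-row in $M_\nu[G_{\nu,a}]$ has a name that is forced to be an $r$-row by every condition. So these requirements suffice for part (2).

Apply Lemma \ref{lem:label} to each side in turn, using its current condition and the name $\dot\tau_{\nu,a}$, and each time shrink $R_\nu$ to the resulting set $J$. This gives labels $\ell^{\nu,a}_i$. From now on, $F_{\nu,a}$ denotes the set of numbers given to $(\nu,a)$ since these labels were defined. Initially $F_{\nu,a}=\emptyset$. A triple $(\nu,a,i)$ is \emph{open} if $\ell^{\nu,a}_i(F_{\nu,a})=\infty$. Initially all triples are open, and all sides are declared \emph{live}. We now carry out $r$ rounds, each consisting of three steps.

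\medskip
\noindent\emph{Step 1: moving to pivots.} Consider in turn each live side $(\nu,a)$ that has an open triple. Give it numbers, one at a time, until $F_{\nu,a}$ is a pivot for some $i$. As long as this has not happened, its open triples remain open, by Lemma \ref{lem:label}(3). So the process stops, by Lemma \ref{lem:label}(4). Working on one side only shrinks the reservoir of the others, and does not change their pivots.

Let $T$ be the set of all $(\nu,a,i)$ such that $(\nu,a)$ is live and $F_{\nu,a}$ is now a pivot for $i$. Every live side with an open triple has a triple in $T$.

\medskip
\noindent\emph{Step 2: selecting numbers.} Fix $\nu \in P$. By Lemma \ref{lem:label}(3), there is an increasing sequence $z^\nu_0<z^\nu_1<\cdots$ of elements of $R_\nu$, belonging to $M_\nu$, such that $\ell^{\nu,a}_i(F_{\nu,a} \cup \{z^\nu_n\}) \geq n$ for all $n$ and all $(\nu,a,i) \in T$. Define a row $\tau_\nu \in M_\nu$, with coordinates indexed by $A_\nu \times r$, by
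\[
\tau_\nu(n)(a,i) = \begin{cases}
\ell^{\nu,a}_i(F_{\nu,a} \cup \{z^\nu_n\}) & \text{if } (\nu,a,i) \in T,\\
n & \text{otherwise.}
\end{cases}
\]
Identifying each $A_\nu \times r$ with $Nr$, these are $Nr$-rows, and $P \times Nr$ is identified with $P' \times r$. For $S \subseteq P' \times r$, let $v(S)=v'(S \cap T)$. Since $\seq{M_\nu : \nu \in P}$ is $(Nr,\varepsilon)$-steerable, we obtain $L$, $\mathcal{S}$, and numbers $n_\nu$ and $y_S$ as in Definition \ref{def:steer}.

\medskip
\noindent\emph{Step 3: extending the stems.} For each $\nu \notin L$, declare all sides $(\nu,a)$ to be no longer live. For each $\nu \in L$, let $z=z^\nu_{n_\nu}$. Declare the side $(\nu,c_\nu(z))$, if there is one, to be no longer live, and give $z$ to all the remaining live sides $(\nu,a)$. Finally, \emph{record} each non-empty set $S'=S \cap T$ with $S \in \mathcal{S}$, together with the number $y_{S'}=y_S$.

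The sets recorded in this round partition $T$. If $(\nu,a,i)$ belongs to such a set $S'$ and the side $(\nu,a)$ is still live, then $\nu \in L$, and so
\begin{equation}\label{eq:steered}
\ell^{\nu,a}_i(F_{\nu,a}) = y_{S'} \quad\text{and}\quad f(y_{S'}) = v'(S').
\end{equation}
By Lemma \ref{lem:label}(2), this remains true as $F_{\nu,a}$ grows. The number of sides that cease to be live in this round is at most
\[
N|P \setminus L| + |P| \leq (\varepsilon+1/N)\,|P'|.
\]

\begin{highlight}{Verification}
Let $L'$ be the set of sides that are live after all $r$ rounds. Then $|P' \setminus L'| \leq r(\varepsilon+1/N)|P'|$.
\end{highlight}

A triple belongs to $T$ in at most one round, since after that round either it is no longer open or its side is no longer live. Hence the sets recorded in all the rounds are pairwise disjoint. In each round, every side in $L'$ that still has an open triple loses at least one. Triples cease to be open only in Step 3, and only if they belong to $T$. So after $r$ rounds, every triple $(\nu,a,i)$ with $(\nu,a) \in L'$ belongs to a recorded set.

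Let $\mathcal{S}'$ consist of the recorded sets, together with a singleton for each remaining triple. This is a partition of $P' \times r$. The added singletons involve no side in $L'$, so we may associate any numbers to them.

For $(\nu,a) \in L'$, let $n_{\nu,a}=\min F_{\nu,a}$. If $(\nu,a,i) \in S' \in \mathcal{S}'$, then by \eqref{eq:steered} and Lemma \ref{lem:label}(2), the current condition $(E_{\nu,a},R_\nu)$ forces
\[
\dot\tau_{\nu,a}(n_{\nu,a})(i) = y_{S'},
\]
and $f(y_{S'})=v'(S')$. Thus $L'$, $\mathcal{S}'$, and the numbers $n_{\nu,a}$ and $y_{S'}$ satisfy Definition \ref{def:steer} for the given rows and $v'$. The requirement is met, and Lemma \ref{lem:key} is proved. \qed

\end{document}
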